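\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tL}{\widetilde{\Lambda}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
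\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exit}{Exit}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Int}{int}
\newcommand{\ssupp}{\mathit{ss}}
\newcommand{\msh}{\mu\mathit{sh}}

\begin{document}

\title[Mirror symmetry at large volume]{A short proof of homological mirror symmetry at large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fanifold determines a union of toric varieties and a stopped Weinstein manifold.
Gammage and Shende proved that the two are homologically mirror. We give a simpler proof,
which does not assume toric mirror symmetry and treats smooth and singular fans alike.

Near its skeleton, the Weinstein manifold is a cotangent bundle modulo lattices, so that
microsheaves on it are glued by changes of coordinates. The local equivalence comes down to the
vanishing of cohomology on half-open boxes which contain no lattice point.
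\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homological mirror symmetry predicts that the Fukaya category of a symplectic manifold is often
the category of coherent sheaves on an algebraic variety \cite{Ko}. In a large complex structure
limit the variety breaks into toric pieces, and its mirror should become exact. Gammage and Shende
\cite{GS} record how the pieces meet by a \emph{fanifold} $\Phi$, a stratified space with a fan normal
to each stratum. From it they build an algebraic space $\bT(\Phi)$ and a Weinstein manifold
$\bW(\Phi)$ with relative skeleton $\LL(\Phi)$, and they prove the following.

\begin{theorem}[{\cite[\S\S5--6]{GS}}]\label{thm:main}
For every fanifold $\Phi$, whose fans may be singular or stacky, there is an equivalence
\[ \Fuk(\bW(\Phi),\partial\LL(\Phi))\;\cong\;\Coh(\bT(\Phi)). \]
It comes from an equivalence of sheaves of categories on $\Phi$, and it carries Viterbo restriction
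to restriction to Zariski open subsets.
\end{theorem}

Their proof starts from mirror symmetry for toric varieties, which was proposed in sheaf-theoretic form
in \cite{Bo,FLTZ} and proved in general by Kuwagaki \cite{Ku}. It then takes three further steps.
Restriction to an orbit closure is matched with Sato microlocalization \cite{GS17}.
Sato microlocalization is matched with the gluing of microsheaves between the charts of $\bW(\Phi)$.
Finally, singular fans are reduced to smooth ones by blowing up, as they already are in \cite{Ku}.
The later proofs of the toric case in \cite{Zh,Sh21,BH} assume smoothness.
Here we replace the toric theorem and all three steps by two observations.

The first concerns gluing. The fanifold lies in a manifold $\cM$ (Section~\ref{sec:fanifolds}), and
$\LL(\Phi)$ is the union of the conormal bundles of its strata, each divided by a lattice.
In Section~\ref{sec:A} we therefore describe microsheaves by sheaves on open subsets of $\cM\times\RR$.
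The lattices act by the shears $(p,t)\mapsto(p,t+m(p))$, and changing charts is just restriction.
The mirrors of the structure sheaves of the affine toric charts are sums of constant sheaves on
epigraphs, and they visibly agree on overlaps. Mapping into these objects defines the mirror functor,
compatibly in all charts.

The second concerns a single fan. Equivariant coherent sheaves on an affine toric variety, singular or not,
are multigraded modules over a polynomial ring, modulo those which vanish at all lattice points.
The latter modules are built from boxes. A sheaf microsupported in the FLTZ Lagrangian satisfies
the same relations: it has no compactly supported cohomology on a half-open box without
lattice points (Lemma~\ref{lem:box}). Toric mirror symmetry for all fans follows directly.
In Section~\ref{sec:hms} we prove this and combine it with the descent statement of Section~\ref{sec:B}.
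Section~\ref{sec:stacky} gives the changes needed for stacky fans.

Several ingredients are borrowed. The kernel of the toric equivalence is Bondal's family of rank one
sheaves \cite{Bo}, and the sheaves on shifted cones are those of \cite{FLTZ}. The closest precedents
for our toric argument are Shende's use of the Cox construction \cite{Sh21} and Zhou's noncharacteristic
deformation of polytopes \cite{Zh}. We pass from equivariant to ordinary sheaves as in \cite{Va,Sh21}.
The integral transform of Section~\ref{sec:A} is Tamarkin's \cite{Ta}, and Kuwagaki and Zhang \cite{KZ} have used
the Fourier transform to prove descent over a fan. Dividing a cotangent bundle by a lattice is of course
the SYZ construction.

Like \cite{GS}, we rely on three general theorems: the comparison of Fukaya categories with microsheaves
\cite{GPS3}, the description of Viterbo restriction as a quotient \cite{GPS2}, and the behavior of coherent sheaves
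under pushouts \cite{GR}. We state them where they are used. From \cite{GS} we take only the definitions.

\vspace{2mm}
{\bf Categorical conventions.}
As in \cite{GR}, we work with dg categories over a field $k$ of characteristic zero.
We write $\Coh$ for the bounded derived category of coherent sheaves, and $\Fuk$ for perfect modules over the partially
wrapped Fukaya category; in \cite{GS} these symbols denote the ind-completions.
Colimits of small stable categories are idempotent-completed. For such a category $\mathcal D$, we write
$\mathcal D^\vee=\Ind(\mathcal D^{op})$ for the exact functors $\mathcal D\to\Mod(k)$, and we extend these functors to
$\Ind\mathcal D$ by colimits. The compact objects of $\mathcal D^\vee$ are the functors $\Hom(E,-)$.
As in \cite{NS}, we use the results of \cite{KS} for unbounded complexes.

\section{Fanifolds}\label{sec:fanifolds}

Given a lattice $N$, we write $M$ for its dual, $V=M\otimes\RR$, and $T=V/M$.
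A fan $\Sigma$ in $N_\RR$ has an \emph{FLTZ Lagrangian} $\Lambda=\tL/M\subset T^*T$, where
\[ \tL=\bigcup_{\sigma\in\Sigma}(M+\sigma^\perp)\times\sigma\;\subset\; V\times N_\RR=T^*V. \]

A \emph{fanifold} \cite[\S2]{GS} is a closed stratified subset $\Phi$ of a manifold $\cM$, of which only the germ along
$\Phi$ matters. It has finitely many strata, all contractible, and is conical at infinity. Each stratum $F$ comes with a lattice $N_F$ and
a fan $\Sigma_F$, and near $F$ the pair $(\cM,\Phi)$ is modeled on $F\times(N_{F,\RR},\Sigma_F)$.
If $F'$ leaves $F$ along the cone $\alpha\in\Sigma_F$, the map of normal bundles identifies $N_{F'}$ with
$N_F/(N_F\cap\RR\alpha)$ and $\Sigma_{F'}$ with the quotient fan $\Sigma_F/\alpha$. Thus $M_{F'}=M_F\cap\alpha^\perp$.
The exit path category $\Exit(\Phi)$ has the strata as objects, and one arrow $\alpha\colon F\to F'$ for each cone
$\alpha\in\Sigma_F$. It need not be a poset.

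We fix convenient tubular neighborhoods.

\begin{lemma}\label{lem:coordinates}
We may assume that $\cM$ is real analytic and carries an analytic vector field $v$, and that each stratum has a
neighborhood $U_F$ with an analytic submersion $x_F\colon U_F\to N_{F,\RR}$, such that:
\begin{enumerate}
\item The stratified space $\Phi\cap U_F$ is the preimage of $\Sigma_F$. An overlap $U_F\cap U_{F'}$ has one
piece for each arrow between $F$ and $F'$, and $x_{F'}=x_F \bmod \RR\alpha$ on the piece of $\alpha\colon F\to F'$.
\item $v\cdot x_F=x_F$.
\item $\cM$ is the forward orbit under $v$ of a finite handlebody. Each handle belongs to a stratum $F$ and has coordinates
$(u,w,x)\in\RR^j\times\RR^{\dim F-j}\times N_{F,\RR}$ in which $x=x_F$ and
$v=-u\partial_u+\frac12w\partial_w+x\partial_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tubular neighborhoods present $\Phi$ as the result of attaching pieces $F_\circ\times\Sigma_F$ in order of
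increasing dimension, where $F_\circ$ is $F$ minus a neighborhood of the earlier strata.
Two normal coordinates $x_F$ which define the same stratification and have the same derivative along $F$ are joined, near $F$,
by linear interpolation. So we may attach each piece using any such coordinate.

Suppose we have a handlebody $\cH$ for the earlier strata, with $v$ pointing out of its analytic boundary.
Near $F\cap\cH$, condition (1) dictates $x_F$, and (2) follows.
Since $v$ is tangent to $F$ and transverse to $\partial\cH$, the map $x_F|_{\partial\cH}$ is a submersion along $F$.
Choose a finite handle decomposition of $F_\circ$ relative to $\partial F_\circ$. The attaching map
$S^{j-1}\times D^{\dim F-j}\to F\cap\partial\cH$ of its first handle thickens to an embedding into $\partial\cH$ of its product with a
small ball in $N_{F,\RR}$, on which $x_F$ is the last coordinate. Take this embedding to be analytic, and glue in the linear model (3)
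by matching the flows. The two functions $x_F$ then agree, since both satisfy (2). Repeat for the other handles, and extend the $x_F$ by the flow.
\end{proof}

We regard $m\in M_F$ as the function $m(p)=\langle x_F(p),m\rangle$ on $U_F$. By (1) this is consistent on overlaps,
and by (2) we have $v\cdot m=m$.

\section{B-model}\label{sec:B}

\subsection{Gluing toric varieties}
Let $X_F$ be the toric variety of $\Sigma_F$, and $O_F$ its open orbit. An arrow $F\to F'$ embeds $X_{F'}$ in $X_F$ as
an orbit closure. By definition, $\bT(\Phi)=\varinjlim_{\Exit(\Phi)^{op}}X_F$.

We use the following facts. Let $Y\to X$ be a closed embedding and $Y\to X'$ a finite map of algebraic spaces, or of
Deligne--Mumford stacks, of finite type over $k$. The pushout exists in the same class, and is \'etale locally the spectrum of the
fiber product of rings \cite[Thm.~4.2]{AHHR}. It contains $X'$ as a closed subspace with complement $X\setminus Y$,
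and $X$ is finite over it. Moreover $\Coh$, with pushforward maps, carries this square to a pushout.
The last statement is \cite[Ch.~8.A, Thm.~A.1.2]{GR} for affine schemes, and follows in general by \'etale descent for $\Ind\Coh$.

\begin{proposition}\label{prop:descent}
The colimit $\bT(\Phi)$ exists as an algebraic space stratified by the $O_F$, the maps $X_F\to\bT(\Phi)$ are finite,
and $\varinjlim\Coh(X_F)=\Coh(\bT(\Phi))$.
\end{proposition}

\begin{proof}
We prove this for the colimit $X_\cE$ over any finite diagram $\cE$ of fans in which the arrows out of each $F$ are
the quotients by the cones of $\Sigma_F$. We also show that if $\cE$ is an upward closed set of cones in a single fan, then $X_\cE$ is
the reduced union of the corresponding orbit closures. Induct on the largest rank of a lattice, and then on the number of objects.

Let $F$ have the largest rank, and put $\cE'=\cE\setminus F$ and $\partial=\Sigma_F\setminus 0$. Then $\cE$ is the pushout of
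$\cE'\leftarrow\partial\to\Sigma_F$, so any colimit over $\cE^{op}$ is the pushout of three smaller ones.
By induction $X_\partial$ is the toric boundary of $X_F$, and it is finite over $X_{\cE'}$. The facts above now apply to
$X_{\cE'}\leftarrow X_\partial\to X_F$. For the additional claim, note that $X_\partial$ is the scheme-theoretic intersection
$X_{\cE'}\cap X_F$, because a sum of radical monomial ideals is radical.
\end{proof}

\subsection{Coherent sheaves}

\begin{lemma}\label{lem:generation}
Let $X$ be $\bT(\Phi)$ or a toric variety, and $Y\subset X$ a closed union of orbits. For each orbit $O\subset Y$, choose a coherent sheaf
supported on $\overline O$ which near $O$ is the pushforward of a line bundle on $O$.
These sheaves split-generate the category $\Coh_Y(X)$ of complexes supported on $Y$.
\end{lemma}

\begin{proof}
Let $O\subset Y$ be a closed orbit. A line bundle on the torus $O$ split-generates $\Coh(O)$, hence $\Coh_O(X)$.
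Now pass to $\Coh(X)/\Coh_O(X)=\Coh(X\setminus O)$ and repeat.
\end{proof}

For $\sigma\in\Sigma_F$, let $X_\sigma\subset X_F$ be the affine chart. Let $\cC(F)$ be the $k$-linear category whose objects are
the cones of $\Sigma_F$ and a zero object, with $\Hom(\sigma,\tau)=k[\tau^\vee\cap M_F]$ if $\tau\subset\sigma$, and $\Hom(\sigma,\tau)=0$ otherwise.
An arrow $\alpha\colon F\to F'$ gives a functor $\cC(F)\to\cC(F')$. It sends $\sigma$ to $\sigma/\alpha$ if $\sigma\supset\alpha$ and to the zero object otherwise,
and it kills the monomials $\chi^a$ with $a\notin\alpha^\perp$. Write $\Mod\cC(F)$ for the functors $\cC(F)\to\Mod(k)$.
By Zariski descent, the functor
\begin{equation}\label{eq:sections}
\Coh(X_F)\longrightarrow\Mod\cC(F),\qquad E\longmapsto\big(\sigma\mapsto\Gamma(X_\sigma,E)\big)
\end{equation}
is fully faithful. It is natural in $F$: already for abelian categories, it carries pushforward to precomposition with $\cC(F)\to\cC(F')$.

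\section{A-model}\label{sec:A}

\subsection{The Weinstein manifold}
The lattice $M_F$ acts on $T^*U_F$ by translation by the differentials $dm$. Put
\[ W_F=T^*U_F/M_F,\qquad \LL=\coprod_F T_F^*\cM/M_F=\coprod_F F\times T_F, \]
and let $\pi\colon\LL\to\Phi$ be the projection. The set $\pi^{-1}(U_F)$ is a closed subset of $W_F$. In product coordinates on $U_F$, the
pair $(W_F,\pi^{-1}(U_F))$ is an open part of $(T^*F\times T^*T_F,\,F\times\Lambda_F)$.
Over the overlap belonging to $F\to F'$, the covering map $W_{F'}\to W_F$ is a homeomorphism on $\LL$.
So the $W_F$ glue to a germ of symplectic manifold along $\LL$.

Let $H(p,\xi)=\xi(v_p)$. Translation by $dm$ adds $dm$ to $\xi\,dp$ and adds $v\cdot m=m$ to $H$. Therefore
\[ \lambda=\xi\,dp-dH \]
is a Liouville form on the whole germ. It vanishes on $\LL$, since $v$ is tangent to the strata, and its Liouville field lifts $v$.

\begin{proposition}\label{prop:W}
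This germ is a neighborhood of $\LL$ in a real analytic Weinstein manifold $\bW$, in which $\LL$ is the union of
the skeleton and the cone over a Legendrian $\partial\LL$.
\end{proposition}

\begin{proof}
Over a handle of Lemma~\ref{lem:coordinates}, with $u^*,w^*$ the coordinates dual to $u,w$, the Liouville field is
\[ -u\partial_u+2u^*\partial_{u^*}+\tfrac12w\partial_w+\tfrac12w^*\partial_{w^*}+x\partial_x. \]
This is the product of Weinstein's handle of index $j$ \cite{We} with $T^*T_F$. Its core $D^j\times T_F$ lies in $\LL$, and the
boundary of the core lies in the part of $\LL$ over the earlier handles. Near that boundary, the chart $W_F$ identifies the handle with the manifold
built so far, preserving $\lambda$. Attach the handles in order by these analytic identifications, and complete.
The critical loci are the tori $T_F$, which a small perturbation breaks into Morse critical points.
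\end{proof}

The pair $(\bW,\LL)$ is the pair $(\bW(\Phi),\LL(\Phi))$ of \cite[\S4]{GS}. The latter is defined by attaching, for each stratum, a handle
$T^*F_\circ\times T^*T_F$ along the Legendrian $\cL=\partial F_\circ\times T_F$. One uses a standard neighborhood $J^1\cL$ in which
the boundary of the Lagrangian built so far is $\partial F_\circ\times\Lambda_F\times0$, and continues that Lagrangian as $F_\circ\times\Lambda_F$.
Our chart $W_F$ provides such a neighborhood: take coordinates near $\partial F_\circ$ in which $v=\partial_r+x\partial_x$, and restrict $\lambda$ to $r=0$.
Our handles for $F$ are then those into which a Morse function on $F_\circ$ divides $T^*F_\circ\times T^*T_F$.

\begin{remark}
The choice of standard neighborhood does not matter. Two choices differ by a germ of contactomorphism of $J^1\cL$ which fixes $\cL$ and
preserves $\partial F_\circ\times\Lambda_F\times 0$. Conjugation by the fiberwise dilations deforms it, through such germs, to the lift of $t\mapsto ft$
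for a positive function $f$ on $\cL$, and we can then deform $f$ to $1$. The Hamiltonian of this isotopy vanishes on the singular Legendrian.
Cutting it off gives a contact isotopy of the whole boundary which preserves that Legendrian.
\end{remark}

We polarize $\bW$ by the cotangent fibers of $T^*\cM$. The polarization of \cite{GS} consists of the base directions of $T^*F$ and the fiber
directions of $T^*T_F$. It is everywhere transverse to ours, hence homotopic to it.

\subsection{Microsheaves}
For a manifold $B$, the sheaf of categories $\msh$ on $T^*B$ is the sheafification of
$\Omega\mapsto\Sh(B)/\{\cG:\ssupp(\cG)\cap\Omega=\emptyset\}$. Any polarized contact manifold also carries a sheaf of categories $\msh$,
defined by means of an embedding into a cosphere bundle and independent of that embedding \cite{Sh17,NS}.
For an open subset of $S^*B$ with the fiber polarization, the inclusion is such an embedding. So there $\msh$ is the sheaf just described,
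and diffeomorphisms of $B$ act on it by pushforward.

Write $\msh_\LL$ for the microsheaves on the contactization $(\bW\times\RR,\,dt'+\lambda)$ which are supported on $\LL\times0$.
Its restriction functors preserve limits and colimits, so they have left adjoints which preserve compact objects \cite[\S7]{GPS3}.

\begin{theorem}[{\cite[Thm.~1.4]{GPS3}}]\label{thm:GPS}
Let $\bW$ be a polarized real analytic Weinstein manifold, with a stop whose relative skeleton $\LL$ is subanalytic and isotropic. Then
$\Fuk(\bW,\partial\LL)^{op}$ is the category of compact objects of $\msh_\LL(\LL)$. A cocore or linking disk at a smooth point of $\LL$ corepresents
the microstalk at that point.
\end{theorem}

The substitution $t=t'-H$ turns $dt'+\lambda$ into $dt+\xi\,dp$. So the contactization of $W_F$ is $J^1U_F/M_F$, where
$J^1U_F\subset S^*(U_F\times\RR)$ has the fiber polarization and $m\in M_F$ acts through the shear
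\[ (p,t)\longmapsto(p,\,t+m(p)). \]
The preimage $\widetilde\LL_F\subset J^1U_F$ of $\LL\times 0$ is the union of the conormals to the sets $\{p\in F',\ t=m(p)\}$, over all $m\in M_F$ and all strata $F'$.

Thus \emph{a microsheaf on $\pi^{-1}(U_F)$ is an $M_F$-equivariant microsheaf on $\widetilde\LL_F$.} Over the overlap belonging to $F\to F'$, the set
$\widetilde\LL_F$ is the disjoint union of the translates of $\widetilde\LL_{F'}$ by $M_F/M_{F'}$, and \emph{the change of chart is restriction to $\widetilde\LL_{F'}$.}

To compute within one chart, let $N$ be a lattice of rank $n$, and orient $V$. For $\cG\in\Sh(V)$, let $\widehat\cG\in\Sh(N_\RR\times\RR)$ be its integral transform
with kernel $k_{\{\langle x,y\rangle\le t\}}[n]$, so that
\[ \widehat\cG_{(x,t)}=\Gamma_c\big(\{y\in V:\langle x,y\rangle\le t\};\,\cG\big)[n]. \]

\begin{lemma}\label{lem:transform}
\begin{enumerate}
\item If $\widehat\cG=0$, then $\cG=0$.
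\item If $\ssupp(\cG)\subset V\times C$ for a closed conic set $C\subset N_\RR$, then $\widehat\cG$ vanishes outside $C\times\RR$.
\item For $N=N_F$, the transform identifies $\Sh_{\Lambda_F}(T_F)$, viewed as a category of $M_F$-equivariant sheaves on $V_F$, with the stalk of
$\pi_*\msh_\LL$ at any point of $F$, locally constantly along $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\cG\mapsto\cG\boxtimes k_{[0,\infty)}$ identifies microsheaves on $T^*V$ with microsheaves on $J^1V$ supported on $\{s=0\}$, where $s$ is the
coordinate on $\RR$ \cite[Prop.~6.6.1]{KS}. The sheaf $\widehat\cG$ is obtained by next applying the kernel $k_{\{s+\langle x,y\rangle\le t\}}[n]$.
Away from the zero section, this kernel is simple along the graph of the Legendre transformation
\[ J^1V\to J^1N_\RR,\qquad (y,s;x)\longmapsto(x,\,s+\langle x,y\rangle;\,-y). \]
By \cite[Thm.~7.2.1]{KS} it induces an equivalence of the sheaves of categories $\msh$ covering this transformation; compare \cite{Ta,Gao}. This gives (1).

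The kernel is $M$-invariant, and the Legendre transformation carries $\tL_F\times0$ to $\widetilde\LL_F$ when $F$ is a point. Microsheaves near the zero
section of $T^*T_F$ are sheaves on $T_F$, so (3) holds in that case. In general there is a further factor, the zero section of $T^*F$, along which
microsheaves are locally constant \cite[Prop.~6.6.2]{KS}.

For (2), let $x\notin C$. If $x=0$ then $C$ is empty and $\cG=0$. Otherwise, the estimate for direct images under linear maps \cite[Thm.~2.16]{GuS} says that
$x_!\cG\in\Sh(\RR)$ has no positive covector in its microsupport. By the microlocal Morse lemma \cite[Cor.~5.4.19]{KS}, it has no compactly supported cohomology on any interval $(t_0,t]$.
Let $t_0\to-\infty$.
\end{proof}

By (3), the sheaf $\pi_*\msh_\LL$ is constructible. We regard it as a functor $\cA$ on $\Exit(\Phi)$, so that
\begin{equation}\label{eq:limit}
\cA(F)\cong\Sh_{\Lambda_F}(T_F),\qquad \msh_\LL(\LL)=\varprojlim\cA(F).
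\end{equation}

\subsection{Mirrors of the affine charts}
For $\sigma\in\Sigma_F$ and $m\in M_F$, put
\[ Z(\sigma,m)=\{(p,t)\in U_F\times\RR:\ x_F(p)\in\sigma,\ t\ge m(p)\},\qquad \Theta_\sigma=\bigoplus_{m\in M_F}k_{Z(\sigma,m)}. \]
The shears permute the summands. If $\tau\subset\sigma$ and $a\in\tau^\vee\cap M_F$, then $Z(\tau,m+a)\subset Z(\sigma,m)$, and restriction defines a map
$\chi^a\colon\Theta_\sigma\to\Theta_\tau$.

Let $\Omega\subset V$ be a nonempty open convex set. Its intersection with a closed half-space has no compactly supported cohomology unless the half-space contains $\Omega$.
For $\Omega=m-\Int\sigma^\vee$, the half-space $\{\langle x,\cdot\rangle\le t\}$ contains $\Omega$ exactly when $x\in\sigma$ and $t\ge\langle x,m\rangle$. Hence
\begin{equation}\label{eq:theta}
\Theta_\sigma\quad\text{is the transform of}\quad\bigoplus_{m}k_{m-\Int\sigma^\vee},
\end{equation}
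and $\chi^a$ is the transform of the map given by the inclusions $m-\Int\sigma^\vee\subset m+a-\Int\tau^\vee$.
The microsupport of $k_{m-\Int\sigma^\vee}$ is the union of the sets $(m-\sigma^\vee\cap\tau^\perp)\times\tau$ over the faces $\tau$ of $\sigma$, and this lies in $\tL_F$.
So we have a functor $\Theta\colon\cC(F)\to\cA(F)$.

\begin{proposition}\label{prop:theta}
The functors $\Theta\colon\cC(F)\to\cA(F)$ form a natural transformation of diagrams on $\Exit(\Phi)$.
\end{proposition}

\begin{proof}
Work over the overlap belonging to $\alpha\colon F\to F'$. If $\sigma\not\supset\alpha$, then $\Theta_\sigma$ vanishes there. Suppose $\sigma\supset\alpha$.
For $m\in M_{F'}$ we have $Z(\sigma,m)=Z(\sigma/\alpha,m)$, while the sum of the remaining summands is microsupported on the other translates of $\widetilde\LL_{F'}$.
So the inclusion of the summand $\Theta_{\sigma/\alpha}\subset\Theta_\sigma$ is an isomorphism along $\widetilde\LL_{F'}$, with the projection as inverse.
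It matches $\chi^a$ with $\chi^a$ if $a\in\alpha^\perp$, and with zero otherwise. These inclusions compose strictly on triple overlaps.

No higher compatibility needs checking. By \eqref{eq:theta}, the $\Theta_\sigma$ correspond to sheaves in a single degree on $T_F$, so their Hom complexes have no
negative cohomology. Truncating these complexes in degrees $\le0$ gives a diagram of ordinary $k$-linear categories mapping to $\cA$,
and we have just given a map from $\cC$ to this diagram.
\end{proof}

\section{Homological mirror symmetry at large volume}\label{sec:hms}

\subsection{One fan}
Fix any fan $\Sigma$ in a lattice $N$ of rank $n$, with toric variety $X$. For a ray $\rho$ with primitive generator $e_\rho$ and a point $y\in V$,
write $y_\rho=\langle e_\rho,y\rangle$. Given a cone $\sigma$ with $r$ rays, and $b\in\RR^r$, put
\[ P_\sigma(b)=\{y\in V:\ y_\rho>b_\rho\text{ for all rays }\rho\subset\sigma\}. \]
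More generally, a \emph{$\sigma$-box} is a set $\{y\in V: b_\rho<y_\rho\le b'_\rho\text{ for all rays }\rho\subset\sigma\}$, where $b'_\rho=\infty$ is allowed.

\begin{lemma}\label{lem:box}
If a $\sigma$-box $B$ contains no point of $M$, then $\Gamma_c(B;\cG)=0$ for every $\cG\in\Sh_{\tL}(V)$.
\end{lemma}

\begin{proof}
Let $I$ be the set of rays with $b'_\rho<\infty$, and let $x=\sum_{\rho\in I}e_\rho$. Let $C$ be the union of the closed cones $\tau-\sigma$, over those $\tau\in\Sigma$ for which
$M+\tau^\perp$ meets $B$.

We claim that $x\notin C$. Otherwise there are $\tau\in\Sigma$, $\nu\in\sigma$ and $y\in B\cap(M+\tau^\perp)$ with $x+\nu\in\tau$.
Replacing $\tau$ by $\tau\cap\sigma$, we may assume that $\tau$ is a face of $\sigma$. Then $\tau$ contains every ray in $I$, so $B$ contains $y+(\sigma^\vee\cap\tau^\perp)$.
This is a cone with nonempty interior in the affine space $y+\tau^\perp$, which meets $M$ in a lattice of full rank. So $B$ contains a lattice point, a contradiction.

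Let $B_\epsilon$ be the box obtained by increasing each $b_\rho$ by $\epsilon>0$; its closure lies in $B$. The sheaf $k_{B_\epsilon}$ is a tensor product of constant sheaves on
half-spaces $\{y_\rho>c\}$ and $\{y_\rho\le c\}$, so it is microsupported in $V\times(-\sigma)$. Near a point $y\in B$, the covectors of $\ssupp(\cG)$ lie in the cones $\tau$ with $y\in M+\tau^\perp$.
The estimate for tensor products \cite[Cor.~6.4.5]{KS} therefore gives $\ssupp(k_{B_\epsilon}\otimes\cG)\subset V\times C$.
Since $x$ is bounded on $B$, Lemma~\ref{lem:transform}(2) with $t\gg0$ shows that $\Gamma_c(B_\epsilon;\cG)=0$.
Finally, $B$ is the increasing union of its open subsets $B_\epsilon$.
\end{proof}

\begin{theorem}\label{thm:toric}
There is an equivalence $\Coh(X)^\vee\cong\Sh_\Lambda(T)$ which carries the functors $\Gamma(X_\sigma,-)$ to the sheaves
$\bigoplus_mk_{m-\Int\sigma^\vee}$, compatibly with the maps $\chi^a$.
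\end{theorem}

\begin{proof}
Let $\Coh^e(X)$ be the category of torus-equivariant coherent complexes. We call the weight $m$ part of $\Gamma(X_\sigma,E)$ the \emph{$(\sigma,m)$-component} of $E$.

\vspace{2mm}
{\bf Step 0: the functor.} For $y\in V$, let $K_y$ be the equivariant sheaf whose sections on $X_\sigma$ are spanned by the $\chi^m$ with $m-y\in\Int\sigma^\vee$.
It is the coherent sheaf $\mathcal O(-\sum_\rho(\lfloor y_\rho\rfloor+1)D_\rho)$, where the $D_\rho$ are the toric divisors. It is constant on the cells of the hyperplane arrangement $\{y_\rho\in\ZZ\}$, and
$K_y\subset K_{y'}$ for $y'$ near $y$. So $K$ is a constructible sheaf on $V$ with values in $\Coh^e(X)$, whose $(\sigma,m)$-component is $k_{m-\Int\sigma^\vee}$. Define
\[ G\colon\Coh^e(X)^\vee\longrightarrow\Sh(V),\qquad G(\varphi)_y=\varphi(K_y). \]

For sheaves constructible along the arrangement, limits and colimits are computed on stalks, so $G$ preserves both.
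Sections on a bounded open polyhedron, with or without compact supports, are obtained from finitely many stalks by finite limits. So they make sense for $K$ and commute with every $\varphi$.
The microsupport of such a sheaf is the closure of the set of $(y,x)$ for which restriction from a small cube around $y$ to its part $\{\langle x,\cdot-y\rangle<0\}$ is not an isomorphism.
Off $\tL$ this restriction is an isomorphism for every component of $K$, hence for $K$, hence for $\varphi(K)$. So $G$ lands in $\Sh_{\tL}(V)$.

It suffices to show that $G\colon\Coh^e(X)^\vee\to\Sh_{\tL}(V)$ is an equivalence. Indeed, $G$ intertwines twisting by characters with translation by $M$.
Equivariant sheaves split-generate $\Coh(X)$ by Lemma~\ref{lem:generation}, and their Hom complexes are the sums over all twists of the equivariant ones.
So $\Coh(X)$ is the category of $M$-coinvariants of $\Coh^e(X)$, and taking $M$-invariants of $G$ gives $\Coh(X)^\vee\cong\Sh_\Lambda(T)$.
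This functor sends $\Gamma(X_\sigma,-)$ to $\Gamma(X_\sigma,K)=\bigoplus_mk_{m-\Int\sigma^\vee}$, as required.

\vspace{2mm}
{\bf Step 1: an affine chart.} Fix a cone $\sigma$ with $r$ rays, and write $j\colon X_\sigma\to X$ and $P=P_\sigma$. Let $S$ be the $\ZZ^r$-graded polynomial ring in $r$ variables.
For $b\in\ZZ^r$, let $S_b$ be the free module which is $k$ in the degrees $c$ with all $c_\rho>b_\rho$.
By Hilbert's syzygy theorem, the $S_b$ generate the bounded derived category $D$ of finitely generated graded $S$-modules. So $D^\vee$ is the category of functors
$\psi\colon(\ZZ^r,\le)^{op}\to\Mod(k)$, with $\psi(b)$ the value on $S_b$.

Equivariant sheaves on $X_\sigma$ are functors on $M$, preordered by $\sigma^\vee$. The map $m\mapsto(m_\rho)$ is a fully faithful functor from this preorder to $\ZZ^r$.
Restriction along it is an exact functor $\res$ with a fully faithful left adjoint. Both preserve finite generation, the former by Gordan's lemma. So $\res$ is a Serre quotient.
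The bounded derived category of a Serre quotient is the Verdier quotient by the complexes with cohomology in the kernel \cite[Thm.~3.2]{Mi}.
Hence $\Coh^e(X_\sigma)^\vee$ is the full subcategory of those $\psi\in D^\vee$ which kill every module in the kernel of $\res$.

Every finitely generated graded $S$-module has a finite filtration by modules $S_b/\mathfrak p_IS_b$, where $\mathfrak p_I$ is generated by a subset $I$ of the variables.
The weights of $\res(S_b/\mathfrak p_IS_b)$ are the lattice points of the $\sigma$-box
\[ B(b,I)=\{y\in P(b):\ y_\rho\le b_\rho+1\text{ for }\rho\in I\}. \]
Thus \emph{$\psi$ lies in $\Coh^e(X_\sigma)^\vee$ if and only if it kills $S_b/\mathfrak p_IS_b$ whenever $B(b,I)$ contains no lattice point.}

\vspace{2mm}
{\bf Step 2: the left adjoint.} For $\psi\in D^\vee$, let $q^*\psi$ be the constructible sheaf with stalks $\psi(q(y))$, where $q(y)=(\lfloor y_\rho\rfloor)\in\ZZ^r$.
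Since $j^*K_y=\res S_{q(y)}$, we have $G(\psi\circ j^*)=q^*\psi$ for $\psi\in\Coh^e(X_\sigma)^\vee$.

The functor $q^*\colon D^\vee\to\Sh(V)$ preserves limits and colimits, so it has a left adjoint $q_\sharp$. To compute it, note that the right adjoint of evaluation at $b$ sends a complex $Q$ to
the functor which is $Q$ on $\{c\ge b\}$ and zero elsewhere. Applying $q^*$ gives the constant sheaf $Q$ on the closure of $P(b)$, which is the pushforward of the constant sheaf on $P(b)$.
By Poincar\'e--Verdier duality on $P(b)$, it follows that
\[ (q_\sharp\cG)(b)=\Gamma_c(P(b);\cG)[n]. \]
The counit $\Gamma_c(P(b);q^*\psi)[n]\to\psi(b)$ applies the maps $\psi(q(y))\to\psi(b)$ and integrates over $P(b)$.

By the Koszul resolution and Mayer--Vietoris, $q_\sharp\cG$ takes the value $\Gamma_c(B(b,I);\cG)[n]$ on $S_b/\mathfrak p_IS_b$.
So Lemma~\ref{lem:box} and Step~1 say that $q_\sharp\cG\in\Coh^e(X_\sigma)^\vee$ whenever $\cG\in\Sh_{\tL}(V)$.
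Now let $G^L$ be the left adjoint of $G$. Precomposition with $j_*$ is left adjoint to precomposition with $j^*$. Therefore $(G^L\cG)\circ j_*=q_\sharp\cG$, that is,
\begin{equation}\label{eq:adjoint}
(G^L\cG)(j_*\res S_b)=\Gamma_c(P_\sigma(b);\cG)[n].
\end{equation}

\vspace{2mm}
{\bf Step 3: $G$ is fully faithful.} As $\sigma$ and $b$ vary, the objects $j_*\res S_b$ generate $\Ind\Coh^e(X)$, by the \v Cech resolution. So it is enough to check the counit $G^LG\varphi\to\varphi$ on them.
By Step~2, and naturality of the counit for $\varphi\to\varphi\circ j_*j^*$, it is there the image under $\varphi$ of the map
\begin{equation}\label{eq:counit}
\Gamma_c(P_\sigma(b);K)[n]\longrightarrow j_*\res S_b
\end{equation}
which includes each $K_y$ into $j_*\res S_b$ and integrates. The source means the colimit of the $\Gamma_c(\Omega;K)[n]$ over bounded open convex polyhedra $\Omega$ exhausting $P_\sigma(b)$.

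The $(\tau,m)$-component of $\Gamma_c(\Omega;K)[n]$ is $k$ if $\Omega$ meets $m-\Int\tau^\vee$, and zero otherwise. So both sides of \eqref{eq:counit} are quasicoherent sheaves in degree zero, and we
may compare components. Integration over a nonempty open convex set is an isomorphism, so we need only check that
\[ P_\sigma(b)\cap(m-\Int\tau^\vee)\ne\emptyset\iff m_\rho>b_\rho\text{ for all rays }\rho\subset\sigma\cap\tau. \]
The forward implication is clear. Conversely, choose $u\in\sigma^\vee\cap(-\tau^\vee)$ with $\sigma\cap u^\perp=\sigma\cap\tau$, and choose a small $w\in\Int\tau^\vee$.
Then $m-w+Ru$ lies in both sets for $R\gg0$.

\vspace{2mm}
{\bf Step 4: $G^L$ is conservative.} Suppose $G^L\cG=0$. By \eqref{eq:adjoint}, $\Gamma_c(P_\sigma(b);\cG)=0$ for all $\sigma$ and all integral $b$.
The same then holds for real $b$, by Lemma~\ref{lem:box}: raising one coordinate from $\lfloor b_\rho\rfloor$ to $b_\rho$ removes a box without lattice points.
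For fixed $\sigma$ the sets $P_\sigma(b)$ are closed under finite intersections. By Mayer--Vietoris and passage to colimits, $\cG$ has no compactly supported cohomology on any union of them.
Such unions include $V$ and the open half-spaces $\{\langle x,\cdot\rangle>t\}$ with $x\in\sigma$. Hence $\widehat\cG$ vanishes on $|\Sigma|\times\RR$.
It vanishes elsewhere by Lemma~\ref{lem:transform}(2), so $\cG=0$ by Lemma~\ref{lem:transform}(1).

A fully faithful functor with a conservative left adjoint is an equivalence.
\end{proof}

\subsection{Gluing}
The categories $\Coh(X_F)^\vee$ form a diagram on $\Exit(\Phi)$, under precomposition with pushforward. By Serre duality this is the diagram of the
$\Ind\Coh(X_F)$ under $!$-pullback, which is the sheaf of categories considered in \cite{GS}.

\begin{theorem}\label{thm:global}
The diagrams $F\mapsto\cA(F)$ and $F\mapsto\Coh(X_F)^\vee$ are equivalent. Consequently $\Fuk(\bW,\partial\LL)\cong\Coh(\bT(\Phi))$.
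\end{theorem}

\begin{proof}
On compact objects, consider the functors
\[ \Psi_F\colon(\cA(F)^c)^{op}\longrightarrow\Mod\cC(F),\qquad c\longmapsto\big(\sigma\mapsto\Hom(c,\Theta_\sigma)\big). \]
By Proposition~\ref{prop:theta} and adjunction, they are natural in $F$, where the sources are related by the left adjoints of restriction.
By Theorem~\ref{thm:toric} and \eqref{eq:theta}, there is an equivalence $\cA(F)\cong\Coh(X_F)^\vee$ taking $\Theta_\sigma$ to $\Gamma(X_\sigma,-)$.
By the Yoneda lemma, it turns $\Psi_F$ into the embedding \eqref{eq:sections}.
So $F\mapsto(\cA(F)^c)^{op}$ and $F\mapsto\Coh(X_F)$ are the same full subdiagram of $F\mapsto\Mod\cC(F)$. Applying $(-)^\vee$ gives the first assertion.

By \eqref{eq:limit} and Proposition~\ref{prop:descent}, we now have
\[ \msh_\LL(\LL)=\varprojlim\Coh(X_F)^\vee=\big(\varinjlim\Coh(X_F)\big)^\vee=\Coh(\bT(\Phi))^\vee. \]
Take compact objects and apply Theorem~\ref{thm:GPS}.
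\end{proof}

\subsection{Viterbo restriction}
A closed union of strata $\Phi'\subset\Phi$ is again a fanifold. The space $\bT(\Phi')$ is the open subset of $\bT(\Phi)$ formed by the orbits $O_F$ with $F\subset\Phi'$.
The handles of $\Phi'$ are attached only to each other, so they form a Weinstein subdomain $\bW(\Phi')\subset\bW(\Phi)$.

For a Weinstein subdomain with Weinstein complement, Viterbo restriction is the quotient by the cocores outside the subdomain \cite[Prop.~8.15, in the numbering used in \cite{GS}]{GPS2}.
When $\Phi$ is noncompact, so that there is a stop, restriction means the quotient by these cocores together with the linking disks of $\partial\LL(\Phi)$ over $\Phi\setminus\Phi'$.

\begin{corollary}\label{cor:viterbo}
Theorem~\ref{thm:global} identifies Viterbo restriction to $\bW(\Phi')$ with the restriction $\Coh(\bT(\Phi))\to\Coh(\bT(\Phi'))$, compatibly for all closed $\Phi'$.
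\end{corollary}

\begin{proof}
The microstalk at a smooth point $(p,\theta)\in F\times T_F$ of $\LL$ is the stalk at $\theta$ in $\Sh_{\Lambda_F}(T_F)$. By the definition of $G$, the corresponding disk goes, up to shift,
to the pushforward of a sheaf $K_y$ on $X_F$, and this sheaf is a line bundle on $O_F$.
The disks being killed lie over $\Phi\setminus\Phi'$. There is at least one over each of its strata, since $F_\circ$ has either a handle of top index or an end.
By Lemma~\ref{lem:generation} they split-generate the complexes supported on $\bT(\Phi)\setminus\bT(\Phi')$.
So the two diagrams consist of the quotients of one category by the same subcategories.
\end{proof}

\begin{corollary}
If closed unions of strata $\Phi_i$ cover $\Phi$, then $\Ind\Fuk(\bW(\Phi),\partial\LL(\Phi))$ is the limit of the \v Cech diagram of its Viterbo restrictions to the intersections of the $\Phi_i$.
\end{corollary}

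\begin{proof}
The $\bT(\Phi_i)$ form an open cover of $\bT(\Phi)$, and $\Ind\Coh$ is a sheaf.
\end{proof}

\section{Stacky fans}\label{sec:stacky}

No smoothness was assumed above, so only the stacky case of Theorem~\ref{thm:main} remains.
Orbit closures in a toric stack can have generic stabilizers, and we use a definition which allows them.
A \emph{stacky fan} consists of a finitely generated abelian group $N$, a fan $\Sigma$ in $N_\RR$, and subgroups $N_\sigma\subset N$ which map isomorphically onto
lattices of full rank in $\RR\sigma$. For a face $\tau\subset\sigma$, we require $N_\tau$ to be the part of $N_\sigma$ lying over $\RR\tau$. The quotient by a cone $\alpha$ has group $N/N_\alpha$.
A stacky fan $\beta\colon(\widetilde N,\widetilde\Sigma)\to(N,\Sigma)$ in the sense of \cite{Ku,GS} gives such data, with $N_\sigma=\beta(\widetilde N\cap\RR\widetilde\sigma)$.

Put $M=\Hom(N,\ZZ)$, $V=\Hom(N,\RR)$ and $T=\Hom(N,\RR/\ZZ)$. The group $T$ may be disconnected, and $V$ acts on it by translation.
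Let $T_\sigma\subset T$ be the annihilator of $N_\sigma$, so that $\Lambda=\bigcup T_\sigma\times\sigma$.
The chart $X_\sigma$ of the toric stack carries line bundles indexed by $\theta\in T_\sigma$, which generate its quasicoherent sheaves, and the maps from the line bundle $\theta$ to the
line bundle $\theta'$ have basis
\[ \{y\in\sigma^\vee:\ \theta+y=\theta'\}. \]
For a stacky fan $\beta$ this restates the quotient construction: both descriptions give the $M$-equivariant functors on the poset $\Hom(N_\sigma,\ZZ)$, ordered by $\sigma^\vee$.
The orbit closure of $\alpha$ is obtained by killing the $y\notin\alpha^\perp$. The proof changes as follows.

\vspace{2mm}
{\bf B-model.} The pushouts of Proposition~\ref{prop:descent} are taken among Deligne--Mumford stacks. An orbit $O_F$ is now the product of a torus and the classifying stack of a finite group
with character group $\pi_0(T_F)$. So Lemma~\ref{lem:generation} requires one line bundle for each component of $T_F$; in Corollary~\ref{cor:viterbo} there is likewise one disk for each component.
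The category $\cC(F)$ has objects $(\sigma,\theta)$ with $\theta\in T_\sigma$. For $\tau\subset\sigma$, the maps $(\sigma,\theta)\to(\tau,\theta')$ have basis $\{y\in\tau^\vee:\theta+y=\theta'\}$.

\vspace{2mm}
{\bf A-model.} Put $W_F=(T^*U_F\times T_F)/V_F$. Each $\theta_0\in T_F$ gives a chart $T^*U_F\to W_F$ covering one component. Two charts differ by translations by $dy$ with $y\in V_F$.
These preserve $\lambda$ and are again induced by shears. In the chart $\theta_0$, define
\[ \Theta_{\sigma,\theta}=\bigoplus_{y\in V_F,\ \theta_0+y=\theta}k_{Z(\sigma,y)}. \]
For $\alpha\colon F\to F'$ and $\theta_0\in T_{F'}=T_\alpha$, the summands which survive along $\widetilde\LL_{F'}$ are those with $y\in\alpha^\perp=V_{F'}$.
They form $\Theta_{\sigma/\alpha,\theta}$, so the proof of Proposition~\ref{prop:theta} is unchanged.

\vspace{2mm}
{\bf One fan.} Both sides of Theorem~\ref{thm:toric} split over the components of $T$. Fix a point $\theta_0$ in one of them, and put
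\[ A_\sigma=\{y\in V:\ \theta_0+y\in T_\sigma\}. \]
This is a translate of $\{y: y(N_\sigma)\subset\ZZ\}$, and $\Lambda$ lifts to $\bigcup A_\sigma\times\sigma$. In the corresponding summand, equivariant sheaves on $X_\sigma$ are functors on $A_\sigma$,
preordered by $\sigma^\vee$. Let $e_\rho$ generate $N_\rho$, and add a constant to $y_\rho$ so that $A_\rho=\{y_\rho\in\ZZ\}$.
In Lemma~\ref{lem:box} and the proof of Theorem~\ref{thm:toric}, read $A_\sigma$ for $M+\sigma^\perp$, for the weights on $X_\sigma$, and for the lattice points of a $\sigma$-box.
Those proofs use only two properties of these sets. First, $A_\sigma/\sigma^\perp$ is an affine lattice of full rank on which the $y_\rho$ with $\rho\subset\sigma$ are integers.
Second, $A_\tau=A_\sigma+\tau^\perp$ for each face $\tau\subset\sigma$, which holds because $N_\tau$ is saturated in $N_\sigma$.

This completes the proof of Theorem~\ref{thm:main}.

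\begin{thebibliography}{99}

\bibitem{AHHR}
J.~Alper, J.~Hall, D.~Halpern-Leistner, and D.~Rydh.
Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts.
arXiv:2205.08623.

\bibitem{BH}
Q.~Bai and Y.~Hu. Toric mirror symmetry for homotopy theorists. arXiv:2501.06649.

\bibitem{Bo}
A.~Bondal. Derived categories of toric varieties. \emph{Oberwolfach Rep.} 3:284--286, 2006.

\bibitem{FLTZ}
B.~Fang, C.-C.~M. Liu, D.~Treumann, and E.~Zaslow.
A categorification of Morelli's theorem. \emph{Invent. Math.} 186:79--114, 2011.

\bibitem{GR}
D.~Gaitsgory and N.~Rozenblyum.
\emph{A study in derived algebraic geometry, Volume II}. Math. Surveys Monogr. 221, Amer. Math. Soc.

\bibitem{GS17}
B.~Gammage and V.~Shende. Mirror symmetry for very affine hypersurfaces. arXiv:1707.02959.

\bibitem{GS}
B.~Gammage and V.~Shende. Homological mirror symmetry at large volume. arXiv:2104.11129.

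\bibitem{GPS3}
S.~Ganatra, J.~Pardon, and V.~Shende. Microlocal Morse theory of wrapped Fukaya categories. arXiv:1809.08807.

\bibitem{GPS2}
S.~Ganatra, J.~Pardon, and V.~Shende. Sectorial descent for wrapped Fukaya categories. arXiv:1809.03427.

\bibitem{Gao}
H.~Gao. Radon transform for sheaves. arXiv:1712.06453.

\bibitem{GuS}
S.~Guillermou and P.~Schapira.
Microlocal theory of sheaves and Tamarkin's non displaceability theorem.
In \emph{Homological mirror symmetry and tropical geometry}. Springer, 2014.

\bibitem{KS}
M.~Kashiwara and P.~Schapira. \emph{Sheaves on manifolds}. Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem{Ko}
M.~Kontsevich. Homological algebra of mirror symmetry.
In \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, 120--139, 1995.

\bibitem{Ku}
T.~Kuwagaki. The nonequivariant coherent-constructible correspondence for toric stacks.
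\emph{Duke Math. J.} 169:2125--2197, 2020.

\bibitem{KZ}
T.~Kuwagaki and B.~Zhang. Almost mathematics, persistence module, and Tamarkin category. arXiv:2503.15933.

\bibitem{Mi}
J.~Miyachi. Localization of triangulated categories and derived categories. \emph{J. Algebra} 141:463--483, 1991.

\bibitem{NS}
D.~Nadler and V.~Shende. Sheaf quantization in Weinstein symplectic manifolds. arXiv:2007.10154.

\bibitem{Sh17}
V.~Shende. Microlocal category for Weinstein manifolds via h-principle. arXiv:1707.07663.

\bibitem{Sh21}
V.~Shende. Toric mirror symmetry revisited. arXiv:2103.05386.

\bibitem{Ta}
D.~Tamarkin. Microlocal condition for non-displaceability. arXiv:0809.1584.

\bibitem{Va}
D.~Vaintrob. Coherent-constructible correspondences and log-perfectoid mirror symmetry for the torus. Preprint.

\bibitem{We}
A.~Weinstein. Contact surgery and symplectic handlebodies. \emph{Hokkaido Math. J.} 20:241--251, 1991.

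\bibitem{Zh}
P.~Zhou. Twisted polytope sheaves and coherent-constructible correspondence for toric varieties.
\emph{Selecta Math. (N.S.)} 25, 2019.

\end{thebibliography}
\end{document}
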